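\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\ep{\varepsilon}
\def\vt{\vartheta}
\def\ph{\varphi}
\def\ee{{\mathfrak e}}
\def\RR{{\mathbb R}}
\begin{document}

\title{{\large\bf Exact $L_2$-small ball asymptotics of Gaussian processes\\
and boundary value problems\\ with non-smooth coefficients}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\it\small We consider Gaussian processes whose covariance is the Green
function of a self-adjoint ordinary differential operator with summable
coefficients. We find a necessary and sufficient condition for the exact
$L_2$-small ball asymptotics of the smooth case to remain valid, with the
constant in closed form. For uniformly non-degenerate coefficients the
threshold is mean square smoothness of order $1/2$. At the threshold, jumps
and quadratic variation of the coefficients change the constant, and we
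compute this change.}
\end{abstract}

\section*{Introduction}

Let $X(x)$, $0\le x\le1$, be a centered Gaussian process with covariance
$G_X$, let $\psi$ be a weight, and put $\|X\|_\psi^2=\int_0^1X^2\psi\,dx$.
The small ball problem asks for the behavior of ${\bf P}\{\|X\|_\psi\le\ep\}$
as $\ep\to0$; its history is told in the survey \cite{NPe}. The
Karhunen--Lo\`eve expansion gives
$$\|X\|_\psi^2\stackrel{d}{=}\sum_{j=1}^\infty\frac{\eta_j^2}{\mu_j},$$
where the $\eta_j$ are independent standard normal variables and the
$\mu_j^{-1}$ are the eigenvalues of the kernel $G_X$ in $L_2(\psi\,dx)$.

An explicit answer is known when $G_X$ is the Green function of a boundary
value problem (BVP) of order $2\ell$. For $\psi\equiv1$, Nazarov and Nikitin
\cite{NN} (separated boundary conditions) and Nazarov \cite[Theorem 1.2]{N}
(general self-adjoint conditions) proved that
$${\bf P}\{\|X\|_\psi\le\ep\}\sim{\cal C}\,\ep^\gamma
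\exp\big(-{\rm const}\cdot\ep^{-\frac2{2\ell-1}}\big).\eqno(0.1)$$
There the leading coefficient $p$ belongs to $W^\ell_\infty$, and $\cal C$
contains an infinite product over the spectrum. Nazarov and Pusev \cite{NPu}
found how $\cal C$ depends on a positive weight $\psi\in W^\ell_\infty$. These
are the most general results known to us, cf.\ \cite[Section 4]{NPe}. They
rest on Birkhoff's asymptotics of solutions, which requires smoothness.\medskip

Here we drop smoothness. We assume only that $1/p$, $\psi$ and the lower order
coefficients are summable, and that $1/p$ and $\psi$ have positive Lebesgue
values at the endpoints (these values enter the constant). We write down a
function $P_0(\ep)$ of the form (0.1), with $\cal C$ given by two determinants
of order $2\ell$, and an explicit functional ${\cal E}(h)$ measuring the
oscillation of $p$ and $\psi$ at scale $h$. The main result, Theorem 2.2, says
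that the ratio ${\bf P}\{\|X\|_\psi\le\ep\}/P_0(\ep)$
\begin{itemize}
\item always has upper limit at most one;
\item tends to one {\bf if and only if} ${\cal E}(h)\to0$ as $h\to0$;
\item stays away from zero {\bf if and only if} ${\cal E}(h)=O(1)$ as $h\to0$.
\end{itemize}
If $\psi\equiv1$ and $\ln p$ is bounded, the last two conditions mean that the
$L_2$-modulus of continuity of $\ln p$ is $o(\sqrt h)$ or $O(\sqrt h)$,
respectively, whatever the order of the operator. When $\ln p$ and $\ln\psi$
have one-sided limits everywhere, Theorem 3.1 decides whether (0.1) holds with
{\it some} positive constant and gives that constant.

The proofs use no asymptotics of individual eigenvalues. We study the Fredholm
determinant through the $\ell\times\ell$ minors of a fundamental matrix, which
solve a linear system with non-negative coefficients. Such positivity is
classical, see \cite{Sch}, and the Perron vector that appears is also known,
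see \cite{K}. For smooth coefficients, determinants of BVPs were evaluated in
\cite{F,BFK,LT}, so in that case the closed form of $\cal C$ is essentially
known. The closest work on rough coefficients is that of Bessonov and Denisov
\cite{BD} on the Szeg\H{o} class of Krein strings. For $\ell=1$ our functional
$\cal E$, the identity (2.4) and the two-sided bound in Theorem 2.1 are
versions of their oscillation sum, entropy formula and entropy bounds.\medskip

Section 1 reduces the asymptotics of the Fredholm determinant to one function
$R$, which depends neither on the boundary conditions nor on the lower order
terms. In Section 2 we estimate $R$ and prove the main theorem. Section 3
treats the threshold case, and Section 4 contains examples.\medskip

We fix some notation. Throughout, $n=2\ell$, $z=\exp(2\pi i/n)$, and
$$\omega_a=\exp\frac{i\pi(2a-\ell+1)}n,\quad a=0,\dots,n-1;\qquad
\Lambda=\sum_{a<\ell}\omega_a=\frac1{\sin\frac\pi n}.$$
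The $\omega_a$ are the roots of $\omega^n=(-1)^{\ell+1}$. For $a<\ell$ we have
${\rm Re}\,\omega_a>0$ and $\omega_{a+\ell}=-\omega_a$. The mean value of $f$
over an interval $T$ is $\langle f\rangle_T$. Positive constants $C,c$ depend
only on $\ell$, unless they carry a subscript. The symbols $O$, $o$, $\asymp$
may depend on the BVP.

We need the following theorem of Sytaya \cite{S}, see also
\cite[Theorem 2]{NPe}.\medskip

{\bf Lemma 0.1}. {\it Let $\mu_j>0$, $\sum_{j=1}^\infty\mu_j^{-1}<\infty$, and
${\cal F}(\lambda)=\sum_j\ln(1+\lambda/\mu_j)$. Define $\lambda_*$ by
${\cal F}'(\lambda_*)=\ep^2$. Then, as $\ep\to0$,}
$${\bf P}\Big\{\sum_j\frac{\eta_j^2}{\mu_j}\le\ep^2\Big\}\sim
\big(-\pi\lambda_*^2{\cal F}''(\lambda_*)\big)^{-1/2}
\exp\frac{\lambda_*\ep^2-{\cal F}(\lambda_*)}2.$$

\section{Asymptotics of the Fredholm determinant}

Consider the differential expression with real coefficients
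$${\cal L}u=\sum_{j=0}^\ell(-1)^j\big(p_ju^{(j)}\big)^{(j)},\qquad p_\ell=p.$$
The following assumptions are in force throughout the paper.
\begin{itemize}
\item[(A)] $p>0$ and $\psi>0$ a.e., and
$1/p,\ \psi,\ p_0,\dots,p_{\ell-1}\in L_1(0,1)$.
\item[(B)] There are numbers $p(0),\psi(0)\in(0,\infty)$ such that
$$\frac1h\int_0^h\Big(\Big|\frac1p-\frac1{p(0)}\Big|+|\psi-\psi(0)|\Big)dx\to0,
\qquad h\to0,$$
and similarly at the point $1$.
\end{itemize}
As usual \cite[\S15]{Nm}, $\cal L$ is understood through the quasi-derivatives
$y_k=u^{(k)}$ for $k<\ell$, $y_\ell=pu^{(\ell)}$, and
$$y_{n-j}=y_{n-1-j}'+(-1)^{\ell-j}p_jy_j,\quad 0\le j<\ell;\qquad
{\cal L}u=(-1)^\ell y_n.\eqno(1.1)$$
Put $[u,w]=\sum_{j<\ell}(-1)^{\ell-1-j}y_{n-1-j}w^{(j)}$. Green's formula reads
$$\int_a^b{\cal L}u\cdot w\,dx=\sum_{j=0}^\ell\int_a^bp_ju^{(j)}w^{(j)}dx
-[u,w]\Big|_a^b.\eqno(1.2)$$

We impose $n$ real boundary conditions
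$$U_\nu(u)\equiv\alpha_\nu y_{k_\nu}(0)+\beta_\nu y_{k_\nu}(1)+
\sum_{k<k_\nu}\big(\alpha_{\nu k}y_k(0)+\beta_{\nu k}y_k(1)\big)=0,
\eqno(1.3)$$
where $k_\nu<n$. They are assumed {\bf normalized}: the principal parts
$\alpha_\nu y_{k_\nu}(0)+\beta_\nu y_{k_\nu}(1)$ are linearly independent.
Gaussian elimination always achieves this. They are also assumed
{\bf self-adjoint}: the form $[u,w]|_0^1$ is symmetric on the subspace of
boundary data defined by (1.3). We put
$$\varkappa=\sum_\nu k_\nu,\qquad\rho=\varkappa-\ell(n-1).$$

Let $\Pi u=(y_k(0),y_k(1))_{k<\ell}$, and let $V$ be the image of that subspace
under $\Pi$. By symmetry, $-[u,w]|_0^1={\cal B}(\Pi u,\Pi w)$ whenever $u$
satisfies (1.3) and $\Pi w\in V$, where $\cal B$ is a symmetric form on $V$.
The BVP is thus generated by the form
$${\mathfrak a}(u,w)=\sum_{j=0}^\ell\int_0^1p_ju^{(j)}w^{(j)}dx
+{\cal B}(\Pi u,\Pi w)$$
on ${\cal H}=\{u\in W_1^\ell(0,1):\sqrt p\,u^{(\ell)}\in L_2,\ \Pi u\in V\}$.
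We assume that $\mathfrak a$ is positive definite and that $G_X$ is the Green
function of the BVP. Then the $\mu_j$ are the eigenvalues of
${\cal L}u=\mu\psi u$ under the conditions (1.3).\medskip

Extend $p$ and $\psi$ to $\RR$ by their endpoint values and set
$$m=(\psi/p)^{1/n},\qquad t(x)=\int_0^xm,\qquad\vt=t(1).$$
Functions of $x$ will also be regarded as functions of $t$. Define
$\ph=(\ph_0,\dots,\ph_{n-1})$ and $f=(f_0,\dots,f_{n-1})$ by
$$\ph_k=(k-\ell+\tfrac12)\ln m+\tfrac12\,{\rm sign}(k-\ell+\tfrac12)\ln p,
\qquad f_k=\ph_k-\ph_{k+1},$$
where $k+1$ is taken modulo $n$. Both vectors have zero sum. The function
$me^{f_k}$ equals $1/p$ for $k=\ell-1$, equals $\psi$ for $k=n-1$, and equals
$1$ otherwise. The values of $\ph$ at the two endpoints are denoted by
$\ph^0,\ph^1$.

Two determinants enter the answer. The first is
$\Delta(\lambda)=\det[U_\nu(u_j)]$, where $u_0,\dots,u_{n-1}$ solve
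${\cal L}u+\lambda\psi u=0$ with $y_k(0)=\delta_{jk}$. The second is Birkhoff's
determinant
$$\theta=\det[\theta_{\nu a}],\qquad
\theta_{\nu a}=\begin{cases}
\beta_\nu\exp(\ph^1_{k_\nu})\,\omega_a^{k_\nu},&0\le a<\ell,\\
\alpha_\nu\exp(\ph^0_{k_\nu})\,\omega_a^{k_\nu},&\ell\le a<n.\end{cases}$$

Suppose for a moment that $p_0=\dots=p_{\ell-1}=0$. Put $\lambda=\zeta^n$,
$\zeta>0$, and $y_k=\zeta^k\hat y_k$ for $k<n$. The equation
${\cal L}u+\lambda\psi u=0$ becomes
$$\frac{d\hat y_k}{dt}=\zeta e^{f_k}\hat y_{k+1},\quad k=0,\dots,n-1,\qquad
\hat y_n:=(-1)^{\ell+1}\hat y_0.\eqno(1.4)$$
Let $I,J$ denote $\ell$-element subsets of ${\mathbb Z}/n{\mathbb Z}$. We call
$I\to J$ an {\bf edge of type $k$} if $k\in I$, $k+1\notin I$, and $J$ is
obtained from $I$ by replacing $k$ with $k+1$. Let $E_k$ be the matrix with
entry $1$ at each such pair $(I,J)$ and $0$ elsewhere. Let $Z(t,s)$ be the
matrix of $\ell\times\ell$ minors of the evolution matrix of (1.4).
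Differentiating a minor row by row, we get
$$\partial_tZ=\zeta\sum_ke^{f_k(t)}E_k\,Z,\qquad Z(s,s)={\rm Id}.\eqno(1.5)$$
For $k=n-1$ the sign in (1.4) cancels against the sign of the row permutation.
In particular, $Z(t,s)\ge{\rm Id}$ entrywise for $t\ge s$.

The matrix of (1.4) with $f=0$, $\zeta=1$ has orthonormal eigenvectors
$e_a=n^{-1/2}(\omega_a^k)_k$ with eigenvalues $\omega_a$. Their exterior
products form an orthonormal eigenbasis of $A=\sum_kE_k$. The eigenvalue
$\Lambda$, which corresponds to $e_0\wedge\dots\wedge e_{\ell-1}$, is simple.
All the others have real part at most $\Lambda-\delta_0$ with some
$\delta_0>0$. By the Perron--Frobenius theorem this exterior product is a
unimodular multiple of the vector $v$ of the moduli of its coordinates:
$$v_I=n^{-\ell/2}\prod_{j,k\in I,\ j<k}|z^j-z^k|>0.$$
Since $v$ is a unit vector invariant under rotations of
${\mathbb Z}/n{\mathbb Z}$,
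$$Av=A^{\top}v=\Lambda v,\qquad(v,E_kv)=\frac\Lambda n,\qquad
\sum_{I\ni k}v_I^2=\frac12.\eqno(1.6)$$

For $\chi\in\RR^n$ with zero sum put $\chi_I=\sum_{k\in I}\chi_k$ and
$H(\chi)={\rm diag}(e^{\chi_I})$. Then $\sum_Iv_I^2\chi_I=0$ by (1.6). Also
$\sum_ke^{f_k}E_k=H(\ph)AH(\ph)^{-1}$. With $H_0=H(\ph^0)$ and $H_1=H(\ph^1)$,
we define the {\bf defect}
$$R(\zeta)=\ln\big(H_1^{-1}v,\,Z(\vt,0)H_0v\big)-\Lambda\vt\zeta.\eqno(1.7)$$
It depends only on $p$ and $\psi$.\medskip

{\bf Lemma 1.1}. {\it For all $I,J$, as $\zeta\to\infty$,}
$$Z_{IJ}(\vt,0)\sim e^{\Lambda\vt\zeta+R(\zeta)}(H_1v)_I\,(H_0^{-1}v)_J.$$

\noindent{\bf Proof}. By (B), the endpoints are one-sided Lebesgue points of
$m$. Since $me^{f_k}$ is one of $1$, $1/p$, $\psi$, they are also Lebesgue
points of $e^{f_k}$ in the variable $t$. So, in the variable $\zeta t$, the
coefficients of (1.4) and (1.5) converge to constants in $L_1(0,N)$ for every
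fixed $N$. Therefore $Z(N/\zeta,0)\to H_0e^{NA}H_0^{-1}$, and likewise
$Z(\vt,\vt-N/\zeta)\to H_1e^{NA}H_1^{-1}$.

The entries of $e^{NA}$ equal $e^{N\Lambda}v_Iv_J$ up to a relative error that
vanishes as $N\to\infty$. The middle factor $Z(\vt-N/\zeta,N/\zeta)$ has
non-negative entries. Hence $Z_{IJ}(\vt,0)$ equals $(H_1v)_I(H_0^{-1}v)_J$
times a number independent of $I,J$, up to an arbitrarily small relative error.
Formula (1.7) identifies this number.\hfill$\square$\medskip

We now return to arbitrary lower order coefficients.\medskip

{\bf Theorem 1.1}. {\it We have $\theta\ne0$, $\Delta(0)\ne0$, and, as
$\zeta\to\infty$,}
$$\prod_{j=1}^\infty\Big(1+\frac{\zeta^n}{\mu_j}\Big)\sim
\frac{|\theta|}{n^\ell|\Delta(0)|}\,\zeta^\rho\,
e^{\Lambda\vt\zeta+R(\zeta)}.\eqno(1.8)$$

\noindent{\bf Proof}. {\bf 1}. We start with a variation formula, cf.\
\cite{F}. Include $\lambda\psi$ in $p_0$. Let $p_0,\dots,p_{\ell-1}$ depend
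affinely on a parameter, with the coefficients in (1.3) fixed, and denote the
derivative in the parameter by a dot. As long as $\mathfrak a$ is positive
definite, the homogeneous BVP has only the zero solution, so $\Delta\ne0$. We
claim that
$$\frac{\dot\Delta}\Delta=\sum_{j<\ell}\int_0^1\dot p_jK_j\,dx,\qquad
K_j(x)=\sup_{w\in{\cal H}\setminus\{0\}}
\frac{w^{(j)}(x)^2}{{\mathfrak a}(w,w)}.\eqno(1.9)$$
Write the equation as $y'={\cal A}y$, with fundamental matrix $Y$,
$Y(0)={\rm Id}$. Write (1.3) as $U^0y(0)+U^1y(1)=0$, so that
$\Delta=\det(U^0+U^1Y(1))$. From
$\dot Y(1)=Y(1)\int_0^1Y^{-1}\dot{\cal A}Y$ we obtain
$$\frac{\dot\Delta}\Delta=-\int_0^1{\rm tr}({\cal G}\dot{\cal A})\,dx,\qquad
{\cal G}(x)=-Y(x)\big(U^0+U^1Y(1)\big)^{-1}U^1Y(1)Y(x)^{-1}.$$
For a vector $e$, the vector ${\cal G}(x)e$ is the value at $x-0$ of the
solution that satisfies (1.3) and has the jump $e$ at $x$. By (1.1), the only
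non-zero entries of $\dot{\cal A}$ are $-(-1)^{\ell-j}\dot p_j$ at the places
$(n-1-j,j)$. So the coefficient of $\dot p_j(x)$ in the integral is
$u^{(j)}(x)$, where $u$ is the solution whose component $y_{n-1-j}$ jumps by
$(-1)^{\ell-j}$ at $x$. Formula (1.2) on $(0,x)$ and $(x,1)$ gives
${\mathfrak a}(u,w)=w^{(j)}(x)$ for all $w\in\cal H$. Thus
$u^{(j)}(x)=K_j(x)$, which proves (1.9).

Take $\lambda\ge0$ as the parameter. Expanding in eigenfunctions, we get
$\int\psi K_0=\sum_j(\mu_j+\lambda)^{-1}$. Hence the product in (1.8) equals
$\Delta(\zeta^n)/\Delta(0)$.\medskip

{\bf 2}. We remove the lower order terms. The estimate
$$|w^{(\ell-1)}(b)-w^{(\ell-1)}(a)|^2\le\int_a^b\frac{dx}p\cdot
\int_0^1p\,(w^{(\ell)})^2dx$$
shows that $\cal H$ is compactly embedded in $C^{\ell-1}[0,1]$. Since $\psi>0$
a.e., Ehrling's lemma gives, for every $\eta>0$,
$$\|w\|^2_{C^{\ell-1}}\le\eta\int_0^1p\,(w^{(\ell)})^2dx
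+C_{\eta,p,\psi}\int_0^1\psi w^2dx.$$
Multiply the original $p_0,\dots,p_{\ell-1}$ by $s\in[0,1]$, keeping the term
$\lambda\psi$. By the last inequality, the resulting forms are positive
definite for large $\lambda$, and $K_j\to0$ as $\lambda\to\infty$ uniformly in
$x$ and $s$. By (1.9), the ratio of the determinants at $s=1$ and $s=0$ tends
to one. So in computing the asymptotics of $\Delta(\zeta^n)$ we may assume
$p_0=\dots=p_{\ell-1}=0$.\medskip

{\bf 3}. Let $W_\zeta\subset\RR^{2n}$ be the $n$-dimensional space of boundary
data $(\hat y(0),\hat y(\vt))$ of solutions of (1.4). Let $W$ be the real
subspace whose complexification has the basis
$$0\oplus\big(e^{\ph^1_k}\omega_a^k\big)_k,\quad a<\ell;\qquad
\big(e^{\ph^0_k}\omega_a^k\big)_k\oplus0,\quad a\ge\ell.\eqno(1.10)$$
We show that $W_\zeta\to W$. Take solutions with boundary data of unit length
that converge along a sequence $\zeta\to\infty$. By (1.2),
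$$\zeta\int_0^1\big(\hat y_\ell^2/p+\psi\hat y_0^2\big)dx
=\zeta^{1-n}[u,u]\Big|_0^1=O(1).\eqno(1.11)$$
As in Lemma 1.1, these solutions converge locally uniformly in the variable
$\zeta t$ to a solution of the system with coefficients frozen at the left
endpoint. By (1.11) its zeroth component lies in $L_2(0,\infty)$. So it
contains only the exponentials with ${\rm Re}\,\omega_a<0$. The right endpoint
is treated in the same way. Thus the limit of the data lies in $W$. Since the
dimensions agree, $W_\zeta\to W$.

Express $\zeta^{-k_\nu}U_\nu$ through $\hat y$. This gives a map
$\hat U_\zeta:\RR^{2n}\to\RR^n$, which converges to the map $\hat U$ formed by
the principal parts. In the basis of $W_\zeta$ given by unit initial data,
$$\det\hat U_\zeta|_{W_\zeta}=\zeta^{-\rho}\Delta(\zeta^n),\qquad
\big|\det\Pi|_{W_\zeta}\big|=Z_{I_0I_1}(\vt,0),$$
where $I_0=\{0,\dots,\ell-1\}$ and $I_1=\{\ell,\dots,n-1\}$. In the basis
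(1.10),
$$\det\hat U|_W=\theta,\qquad\big|\det\Pi|_W\big|=
n^\ell v_{I_0}^2e^{\ph^0_{I_0}+\ph^1_{I_0}}
=n^\ell(H_1v)_{I_0}(H_0^{-1}v)_{I_1}.$$
The ratio of the two determinants does not depend on the basis. Hence
Lemma 1.1 gives
$\zeta^{-\rho}e^{-\Lambda\vt\zeta-R(\zeta)}|\Delta(\zeta^n)|\to|\theta|/n^\ell$.
\medskip

{\bf 4}. It remains to check that $\theta\ne0$ (for smooth coefficients this is
due to Salaff \cite{Sa}). The passage from $y$ to $\hat y$ only multiplies the
form $b=[\cdot,\cdot]|_0^1$ by a scalar. So $b$ is symmetric on
$\ker\hat U_\zeta$, and in the limit on $\ker\hat U$. Each principal part
involves a single order. Therefore, together with a vector $y$, the space
$\ker\hat U$ contains the vector $y^-$ obtained by setting the components of
order $k\ge\ell$ to zero. Then $b(y,y)=b(y,y^-)=b(y^-,y)=0$.

On the other hand, for $0\ne y\in W$, formula (1.2) represents $b(y,y)$ as the
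sum of the energies of two decaying solutions on half-lines. This sum is
positive. So $W\cap\ker\hat U=\{0\}$, that is, $\theta\ne0$.\hfill$\square$

\section{Bounds for the defect and small ball asymptotics}

Let $T$ be an interval of the $t$-axis and $(a,b)$ the corresponding interval
of the $x$-axis. Put
$$M(T)=\prod_k\langle e^{f_k}\rangle_T=
\frac{(b-a)^{n-2}\int_a^b\psi\,dx\int_a^bp^{-1}dx}
{\big(\int_a^b(\psi/p)^{1/n}dx\big)^n}.$$
H\"older's inequality gives $M(T)\ge1$. The {\bf oscillation functional} is
$${\cal E}(h)=\frac1h\int_\RR\ln M\big((s,s+h)\big)\,ds.\eqno(2.1)$$

We write $\ee(s)=e^s-1-s\ge0$ and use the elementary inequalities
$$|s|+|e^s-1|\le C\big(\ee(s)+\sqrt{\ee(s)}\big);\qquad
\ee(s+r)\le C_K\big(\ee(s)+r^2\big),\quad|r|\le K.\eqno(2.2)$$
The second follows from the first and from
$\ee(s+r)=e^r\ee(s)+\ee(r)+(e^r-1)s$. Since
$\sum_k\ee(f_k)=\sum_ke^{f_k}-n$ is locally summable in $t$, so are $f$ and
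$\ph$. Moreover,
$$M(T)=\prod_k\Big(1+\big\langle\ee(f_k-\langle f_k\rangle_T)
\big\rangle_T\Big).\eqno(2.3)$$

{\bf Theorem 2.1}. {\bf 1}. {\it $R(\zeta)\ge c\,{\cal E}(1/\zeta)$ for all
$\zeta>0$.}

{\bf 2}. {\it $R(\zeta)=o(\zeta)$ as $\zeta\to\infty$.}

{\bf 3}. {\it If $\frac12\le\zeta h\le2$ and $M(T)\le K$ for all $T$ of length
$h$, then $R(\zeta)\le C_K{\cal E}(h)$.}\medskip

\noindent{\bf Proof}. {\bf 1}. Rescaling $t$, we may assume $\zeta=1$. The
vector ${\bf y}(t)=Z(t,0)H_0v$ has positive components. Write
${\bf y}_I=v_Ie^{\Lambda t+g_I}$. Then $g_I=\ph^0_I$ for $t\le0$, and
$g_I\to\ph^1_I+R$ as $t\to+\infty$ by (1.7). For an edge $I\to J$ of type $k$
put $\xi_{IJ}=f_k+g_J-g_I$. From (1.5) and $Av=\Lambda v$ we get
$$g_I'=\sum_{J:\,I\to J}\frac{v_J}{v_I}\big(e^{\xi_{IJ}}-1\big).$$
By (1.6),
$$\sum_{I\to J}v_Iv_J\,\xi_{IJ}=\frac\Lambda n\sum_kf_k
+\Lambda\sum_Jv_J^2g_J-\Lambda\sum_Iv_I^2g_I=0.$$
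Thus the derivative of $\sum_Iv_I^2g_I$ equals
$q(t):=\sum_{I\to J}v_Iv_J\,\ee(\xi_{IJ}(t))\ge0$. Integration gives the basic
identity
$$R=\int_\RR q(t)\,dt.\eqno(2.4)$$

Let $|T|=1$ and $q_T=\int_Tq$. By (2.2), the oscillation of each $g_I$ on $T$
is at most $C(q_T+\sqrt{q_T})$. There is a cycle containing exactly one edge of
each type: start from the set of even residues, advance each element once, and
then advance each element once more. Fix $t_0\in T$. If $I\to J$ is the edge of
type $k$ in this cycle, put $c_k=g_I(t_0)-g_J(t_0)$. Then $\sum_kc_k=0$, and on
$T$
$$|f_k-c_k-\xi_{IJ}|\le C(q_T+\sqrt{q_T}).$$
If $q_T\le1$, then $\ln s\le s-1$ and (2.2) give
$$\ln M(T)=\sum_k\ln\langle e^{f_k-c_k}\rangle_T\le
\sum_k\langle\ee(f_k-c_k)\rangle_T\le Cq_T.$$
If $q_T>1$, then $\langle e^{f_k-c_k}\rangle_T\le C(1+q_T)e^{Cq_T}$, and again
$\ln M(T)\le Cq_T$. Integrating over the position of $T$ and using (2.4), we
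obtain the first statement.\medskip

{\bf 2}. Let $\chi:\RR\to\RR^n$ be a Lipschitz function with zero sum, equal to
$\ph^0$ near $-\infty$ and to $\ph^1$ near $+\infty$. Now put
$c_k=\chi_k-\chi_{k+1}$. We claim that
$$R(\zeta)\le C\int_\RR\Big(\zeta\sum_k\ee(f_k-c_k)
+\frac{|\chi'|^2}\zeta\Big)dt.\eqno(2.5)$$
Again let $\zeta=1$. The vector ${\bf w}=H(\chi)^{-1}{\bf y}$ satisfies
$${\bf w}'=(A+B){\bf w},\qquad
B=\sum_k(e^{f_k-c_k}-1)E_k-{\rm diag}(\chi_I').$$
By (1.6), $(v,Bv)=\frac\Lambda n\sum_k\ee(f_k-c_k)\ge0$. Let $r\in[0,1]$ be the
length of the component of ${\bf w}/|{\bf w}|$ orthogonal to $v$. Since $A$ is
normal,
$$(\ln|{\bf w}|)'-\Lambda\le(v,Bv)+3\|B\|r-\delta_0r^2
\le(v,Bv)+C\min(\|B\|,\|B\|^2).$$
By (2.2), $\min(|e^s-1|,|e^s-1|^2)\le C\ee(s)$. So the right-hand side is at
most $C(\sum_k\ee(f_k-c_k)+|\chi'|^2)$. The function $\ln|{\bf w}|-\Lambda t$
has limits $0$ at $-\infty$ and $R$ at $+\infty$. This proves (2.5).

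Replace $\ph$ by zero where $|\ph|>N$, with $N$ large, and take for $\chi$ a
fine mollification of the result. By dominated convergence,
$\int\sum_k\ee(f_k-c_k)=\int(\sum_ke^{f_k-c_k}-n)$ can be made arbitrarily
small. So (2.5) gives $R=o(\zeta)$.\medskip

{\bf 3}. Take for $\chi$ the convolution of $\ph$ with a standard mollifier
supported in $[-h/4,h/4]$. For $|T|=h$ put
$d(T)=\sum_k\langle\ee(f_k-\langle f_k\rangle_T)\rangle_T$. By (2.3),
$$d(T)\le M(T)-1\le C_K\ln M(T).$$
Let $t$ lie in the middle half of $T$. Since $\ph$ is a linear function of $f$,
(2.2) gives
$$|c_k(t)-\langle f_k\rangle_T|+h|\chi'(t)|\le
C\big\langle|f-\langle f\rangle_T|\big\rangle_T\le C_K\sqrt{d(T)},$$
and then
$$\sum_k\ee\big(f_k(t)-c_k(t)\big)+h^2|\chi'(t)|^2\le
C_K\Big(\sum_k\ee\big(f_k(t)-\langle f_k\rangle_T\big)+d(T)\Big).$$
Integrate over the middle half of $T$ and then over the position of $T$. We
find that the integral of the left-hand side over $\RR$ is at most
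$C_Kh\,{\cal E}(h)$. Now apply (2.5).\hfill$\square$\medskip

To state the main theorem, we set
$$D=\frac\vt{n\sin\frac\pi n},\qquad\gamma=-\ell+\frac{\varkappa+1}{n-1},\qquad
\zeta_\ep=(D\ep^{-2})^{\frac1{n-1}},$$
$$P_0(\ep)=\bigg(\frac{n^{\ell+1}\,|\Delta(0)|}
{\pi(n-1)D^{1+\gamma}\,|\theta|}\bigg)^{1/2}\ep^\gamma
\exp\Big(-\frac{n-1}2\,D^{\frac n{n-1}}\ep^{-\frac2{n-1}}\Big).\eqno(2.6)$$

{\bf Theorem 2.2}. {\it Let the covariance of a centered Gaussian process $X$
be the Green function of the positive definite self-adjoint BVP generated by
$\cal L$ and (1.3). Assume {\rm(A)} and {\rm(B)}, and put
$\Xi(\ep)={\bf P}\{\|X\|_\psi\le\ep\}/P_0(\ep)$. Then the following holds as
$\ep\to0$ and $h\to0$.}

{\bf 1}. {\it $\ln\Xi(\ep)\le-c\,{\cal E}(1/\zeta_\ep)+o(1)$; in particular,
$\limsup\Xi\le1$. If $M(T)\le K$ for all sufficiently short $T$, then also
$\ln\Xi(\ep)\ge-C_K{\cal E}(1/\zeta_\ep)+o(1)$.}

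{\bf 2}. {\it ${\bf P}\{\|X\|_\psi\le\ep\}\sim P_0(\ep)$ if and only if
${\cal E}(h)\to0$.}

{\bf 3}. {\it ${\bf P}\{\|X\|_\psi\le\ep\}\asymp P_0(\ep)$ if and only if
${\cal E}(h)=O(1)$. In this case $R(\zeta)=O(1)$ as $\zeta\to\infty$, and}
$${\bf P}\{\|X\|_\psi\le\ep\}\sim P_0(\ep)\,e^{-R(\zeta_\ep)/2}.\eqno(2.7)$$

\noindent{\bf Proof}. Note that $\Lambda\vt=nD$. Theorems 1.1 and 2.1 give
${\cal F}(\lambda)\sim nD\lambda^{1/n}$. Both ${\cal F}'$ and ${\cal F}''$ are
monotone, so this relation may be differentiated twice:
$${\cal F}'(\lambda)\sim D\lambda^{\frac1n-1},\qquad
-{\cal F}''(\lambda)\sim\frac{n-1}n\,D\lambda^{\frac1n-2}.\eqno(2.8)$$
Hence $\zeta_*:=\lambda_*^{1/n}\sim\zeta_\ep$ in Lemma 0.1, and the factor
before the exponential there is equivalent to
$(\pi(n-1)D\zeta_\ep/n)^{-1/2}$.

The point $\zeta_*$ minimizes $\ep^2\zeta^n-{\cal F}(\zeta^n)$. By (1.8) this
function equals
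$$\Psi(\zeta)-\rho\ln\zeta-\ln\frac{|\theta|}{n^\ell|\Delta(0)|}-R(\zeta)+o(1),
\qquad\Psi(\zeta)=\ep^2\zeta^n-nD\zeta.$$
The function $\Psi$ attains its minimum $-(n-1)D\zeta_\ep$ at $\zeta_\ep$. For
an upper bound we replace $\zeta_*$ with $\zeta_\ep$; for a lower bound we use
$\Psi(\zeta_*)\ge\Psi(\zeta_\ep)$. Since $\rho+1=(n-1)\gamma$, we arrive at
$$-\tfrac12R(\zeta_*)+o(1)\le\ln\Xi(\ep)\le-\tfrac12R(\zeta_\ep)+o(1).
\eqno(2.9)$$
Theorem 2.1 with $h=1/\zeta_\ep$ now gives the first statement.

If $T\subset T'$ and $|T'|=2|T|=2h$, then $M(T)\le2^nM(T')$. Averaging over
such $T'$, we get $\ln M(T)\le n\ln2+2{\cal E}(2h)$. So ${\cal E}=O(1)$ implies
that $M$ is bounded on short intervals. Both equivalences therefore follow from
the first statement, and the bound on $R$ follows from Theorem 2.1.

To prove (2.7), put $S(\zeta)={\cal F}(\zeta^n)-nD\zeta-\rho\ln\zeta$. Then
$S=R+{\rm const}+o(1)$ is bounded, and $S''=o(1/\zeta)$ by (2.8). Taylor's
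formula with step $N\sqrt\zeta$, where $N$ is arbitrarily large, shows that
$S'=o(\zeta^{-1/2})$. We have $\Psi'(\zeta_*)=S'(\zeta_*)+\rho/\zeta_*$, and
$\Psi''\asymp1/\zeta_\ep$ between $\zeta_\ep$ and $\zeta_*$. Hence
$\zeta_*-\zeta_\ep=o(\zeta_\ep^{1/2})$ and $S(\zeta_*)-S(\zeta_\ep)\to0$. Now
(2.9) gives (2.7).\hfill$\square$\medskip

{\bf Corollary 2.1}. {\it Let $\ln p$ and $\ln\psi$ be bounded. Put
${\bf F}=\ln(p\psi)$ if $\ell=1$, and ${\bf F}=(\ln p,\ln\psi)$ if $\ell\ge2$.
Let
$$\Omega(h)=\sup_{0<s\le h}\int_\RR|{\bf F}(x+s)-{\bf F}(x)|^2dx.$$
Then $M$ is bounded and ${\cal E}(h)\asymp\Omega(h)/h$. In particular,
$\Xi\to1$ if and only if $\Omega(h)=o(h)$, and $\Xi\asymp1$ if and only if
$\Omega(h)=O(h)$.}\medskip

\noindent{\bf Proof}. The vector $f$ is bounded and is an injective linear
function of $\bf F$. By (2.3),
$\ln M(T)\asymp\langle|{\bf F}-\langle{\bf F}\rangle_T|^2\rangle_T$. Hence
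$${\cal E}(h)\asymp h^{-3}\iint(h-|t-t'|)_+\,
|{\bf F}(t)-{\bf F}(t')|^2\,dt\,dt'.$$
The change of variable $x\mapsto t$ is bi-Lipschitz. It remains to use
$\Omega(2h)\le4\Omega(h)$ and
$$\Omega(h)\asymp\frac1h\iint_{|x-x'|<h}|{\bf F}(x)-{\bf F}(x')|^2dx\,dx'.$$
For the upper bound on $\Omega$ here, split a shift by $s$ into shifts by $r$
and $s-r$ and average over $r\in(0,h)$.\hfill$\square$\medskip

{\bf Remark 1}. Under the assumptions of \cite[Theorem 1.2]{N} the function
$\bf F$ is Lipschitz, so $\Xi\to1$. Comparison with (2.6) evaluates the
distortion constant of that theorem:
$$C_{\rm dist}^2=\Big(\frac\ell\pi\Big)^\ell\Big(\frac\vt\pi\Big)^\rho\,
\Gamma^{2\ell}\Big(\ell-\frac\varkappa{2\ell}\Big)
\frac{|\Delta(0)|}{|\theta|}.$$
The restriction $\varkappa<2\ell^2$ made there is not needed for (2.6).\medskip

{\bf Remark 2}. Some assumption of type (B) is unavoidable. A weight with a
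power singularity at an endpoint changes the exponent $\gamma$, see \cite{DM}.
We do not treat such weights.

\section{Coefficients with jumps and quadratic variation}

In this section $\ln p$ and $\ln\psi$ have finite one-sided limits at every
point of $[0,1]$. Then they are bounded, and (B) holds. For $0<x<1$ put
$\delta_x=\ph(x-0)-\ph(x+0)$. For $\chi\in\RR^n$ with zero sum define
$$\Phi(\chi)=\ln\sum_Iv_I^2e^{\chi_I},\qquad
\Phi_2(\chi)=\frac12\sum_Iv_I^2\chi_I^2.$$
On bounded sets $\Phi(\chi)\asymp|\chi|^2$ and
$\Phi(\chi)-\Phi_2(\chi)=O(|\chi|^3)$. Next, let
$$F_j=\ln\psi-(-1)^j\ln p,\qquad
N_j(h)=\int_\RR\big(F_j(t+h)-F_j(t)\big)^2dt,$$
where the shift is in the variable $t$. Put $\sigma_{ab}=\omega_a+\omega_b$ and
$${\cal Q}(\zeta)=\frac{\zeta^2}{2n^2}\,{\rm Re}\sum_{a,b=0}^{\ell-1}
\omega_a\omega_b\int_0^\infty e^{-\zeta\sigma_{ab}h}N_{\ell+b-a}(h)\,dh.
\eqno(3.1)$$

We first expand the vector $(v_I\ph_I)_I$ in the eigenbasis of $A$. For
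$a,b<\ell$, let $e_{ab}$ be obtained from the exterior product $v$ by replacing
the factor $e_a$ with $e_{b+\ell}$. Then
$(A-\Lambda)e_{ab}=-\sigma_{ab}e_{ab}$. The matrix ${\rm diag}(\ph_I)$ is the
action of ${\rm diag}(\ph_k)$ on exterior products by the Leibniz rule. Since
$\sum_k\ph_k=0$, we get
$$(v_I\ph_I)_I=\sum_{a,b<\ell}\hat\ph(\ell+b-a)\,e_{ab},\qquad
\hat\ph(j)=\frac1n\sum_k\ph_kz^{-kj}=\frac{z^jF_j}{n(1-z^j)}.\eqno(3.2)$$
The last equality follows from $\sum_kf_kz^{-kj}=z^jF_j$, $0<j<n$. For
$j=\ell+b-a$ we have $|1-z^j|=|\sigma_{ab}|=2\cos\frac{\pi(a-b)}n$. Also
$\sigma_{ab}^2=\omega_a\omega_b|\sigma_{ab}|^2$. In particular,
$$\Phi_2(\ph)=\frac1{2n^2}\sum_{a,b<\ell}\frac{F_{\ell+b-a}^2}{|\sigma_{ab}|^2}
=\frac1{8n^2}\sum_{|k|<\ell}\frac{\ell-|k|}{\cos^2\frac{\pi k}n}\,F^2_{\ell+k}.
\eqno(3.3)$$
The same relation connects the jumps of $\ph$ with the jumps of the $F_j$.
\medskip

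{\bf Lemma 3.1}. {\it There is $\eta_0=\eta_0(\ell)>0$ with the following
property. If the oscillation of $\ph$ on $\RR$ is at most $\eta\le\eta_0$, then
$|R(\zeta)-{\cal Q}(\zeta)|\le C\eta R(\zeta)$ for all $\zeta>0$.}\medskip

\noindent{\bf Proof}. By scaling we take $\zeta=1$, and we use the notation
from the proof of (2.4). Put $u_I=g_I-\ph_I$, so that $\xi_{IJ}=u_J-u_I$. The
equation for $g$ reads $g'=Lu+r$, where
$$(Lu)_I=\sum_{J:\,I\to J}\frac{v_J}{v_I}(u_J-u_I),\qquad
r_I=\sum_{J:\,I\to J}\frac{v_J}{v_I}\,\ee(\xi_{IJ}).$$
The map $u\mapsto(v_Iu_I)_I$ turns $L$ into $A-\Lambda$. So $L$ annihilates
constants, and $e^{tL}$ decays like $e^{-\delta_0t}$ on the range of $L$, which
is complementary to the constants.

Let $\tilde g,\tilde u,\tilde\xi$ be defined by the same equations and the same
values for $t\le0$, but with $r$ omitted. Duhamel's formula gives
$$|\tilde\xi(t)|\le C\eta,\qquad
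|\xi(t)-\tilde\xi(t)|\le C\int_0^te^{-\delta_0(t-s)}|r(s)|\,ds.$$
The difference $\xi-\tilde\xi$ is continuous and vanishes for $t\le0$. As long
as $|\xi-\tilde\xi|\le\eta$, we have $|r|\le C|\xi|^2\le C\eta^2$. For small
$\eta_0$, therefore, the bound $|\xi-\tilde\xi|\le\eta$ persists for all $t$.
Hence $|\xi|\le C\eta$, and Young's inequality yields
$\|\xi-\tilde\xi\|_{L_2}\le C\eta\|\xi\|_{L_2}$. By (2.4), $R$ differs by at
most $C\eta R$ from
$$\frac12\int_\RR\sum_{I\to J}v_Iv_J\,\tilde\xi_{IJ}^{\,2}\,dt
=\int_\RR\big({\bf u},(\Lambda-A){\bf u}\big)\,dt,\qquad
{\bf u}=(v_I\tilde u_I)_I.\eqno(3.4)$$

We show that (3.4) equals ${\cal Q}(1)$. By (3.2),
${\bf u}=\sum u_{ab}e_{ab}$, where
$u_{ab}'+\sigma u_{ab}=-\hat\ph(j)'$ in the sense of distributions, with
$\sigma=\sigma_{ab}$ and $j=\ell+b-a$. Let $\widetilde F(\tau)$ be the Fourier
transform of the real compactly supported distribution $F_j'$. The contribution
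of the pair $(a,b)$ to (3.4) is
$${\rm Re}\,\sigma\int_\RR|u_{ab}|^2dt=\frac1{2\pi n^2|\sigma|^2}
\int_\RR{\rm Re}\,\frac1{\sigma+i\tau}\;|\widetilde F(\tau)|^2d\tau.$$
The function $|\widetilde F|^2$ is even, and the even part of
$(\sigma+i\tau)^{-1}$ is
$$\frac\sigma{\sigma^2+\tau^2}=\sigma^2\int_0^\infty e^{-\sigma h}\,
\frac{1-\cos\tau h}{\tau^2}\,dh.$$
Moreover,
$N_j(h)=\frac1\pi\int_\RR\frac{1-\cos\tau h}{\tau^2}|\widetilde F|^2d\tau$.
Fubini's theorem applies because $N_j(h)=O(1+h)$, and we obtain the term of
(3.1) with indices $a,b$.\hfill$\square$\medskip

{\bf Theorem 3.1}. {\it In the setting of Theorem 2.2, let $\ln p$ and
$\ln\psi$ have finite one-sided limits everywhere. Then $\Xi(\ep)$ has a
positive limit as $\ep\to0$ if and only if ${\cal Q}(\zeta)$ has a finite limit
${\cal Q}(\infty)$ as $\zeta\to\infty$. In this case}
$${\bf P}\{\|X\|_\psi\le\ep\}\sim P_0(\ep)\exp\Big(-\frac12{\cal Q}(\infty)
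-\frac12\sum_{0<x<1}\big(\Phi(\delta_x)-\Phi_2(\delta_x)\big)\Big).\eqno(3.5)$$

\noindent{\bf Proof}. Given a small $\eta>0$, divide $(0,1)$ by finitely many
points $x_i$ into open intervals on each of which the oscillation of $\ph$ is
at most $\eta$. Restrict $p,\psi$ to the $i$-th interval and extend them by
their one-sided limits. Let $R_i$, ${\cal Q}_i$, $N_{j,i}$ be the corresponding
quantities. Apply Lemma 1.1 on each interval and multiply the matrices. Since
$$\big(H(\ph(x+0))^{-1}v,\,H(\ph(x-0))v\big)=e^{\Phi(\delta_x)},$$
we obtain
$$R=\sum_iR_i+\sum_i\Phi(\delta_{x_i})+o(1).\eqno(3.6)$$
Considering separately those $t$ for which $(t,t+h)$ contains a division point,
we see that
$$N_j(h)=\sum_iN_{j,i}(h)+h\sum_i\big(F_j(x_i+0)-F_j(x_i-0)\big)^2+o(h).$$
By (3.1) and (3.3), this gives
$${\cal Q}=\sum_i{\cal Q}_i+\sum_i\Phi_2(\delta_{x_i})+o(1).\eqno(3.7)$$
By Lemma 3.1, (3.6) and (3.7), $R$ is bounded at infinity if and only if
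$\cal Q$ is. By Theorems 2.1 and 2.2 this is equivalent to $\Xi\asymp1$. So
either of the two conditions in the theorem implies that $R$ is bounded and
that (2.7) holds. We assume this from now on.

Any finite set can be included among the $x_i$, and $R_i\ge0$. Hence (3.6)
gives $\sum_x|\delta_x|^2<\infty$. The jumps at points other than the $x_i$ do
not exceed $\eta$, and $\sum_iR_i\le R+o(1)$. Subtracting (3.7) from (3.6) and
using Lemma 3.1, we find
$$\limsup_{\zeta\to\infty}\Big|R(\zeta)-{\cal Q}(\zeta)
-\sum_x\big(\Phi(\delta_x)-\Phi_2(\delta_x)\big)\Big|=O(\eta).$$
Let $\eta\to0$ and apply (2.7).\hfill$\square$\medskip

As in \cite{RV}, we call $[F_j]=\lim_{h\to0}N_j(h)/h$ the {\bf quadratic
variation} of $F_j$, if this limit exists and is finite. Let $[F_j]^c$ be
$[F_j]$ minus the sum of the squared jumps of $F_j$.\medskip

{\bf Corollary 3.1}. {\it Suppose in addition that the $F_{\ell+k}$,
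$|k|<\ell$, have quadratic variations. Then
$$\lim_{\ep\to0}\Xi(\ep)=\exp\bigg(-\frac12\sum_{0<x<1}\Phi(\delta_x)
-\frac1{16n^2}\sum_{|k|<\ell}\frac{\ell-|k|}{\cos^2\frac{\pi k}n}\,
[F_{\ell+k}]^c\bigg).\eqno(3.8)$$
If $\ln p$ and $\ln\psi$ have bounded variation, then (3.8) holds with
$[F_j]^c=0$.}\medskip

\noindent{\bf Proof}. By (3.1),
${\cal Q}(\infty)=\frac1{2n^2}\sum_{a,b}[F_{\ell+b-a}]/|\sigma_{ab}|^2$. Now use
(3.3) and (3.5). For functions of bounded variation,
$$\frac{N_j(h)}h=\iint\Big(1-\frac{|t-t'|}h\Big)_+dF_j(t)\,dF_j(t'),$$
which tends to the sum of the squared jumps by dominated
convergence.\hfill$\square$\medskip

{\bf Remark 3}. For $\ell=1$ the existence of the quadratic variation of
$F_1=\ln(p\psi)$ is also necessary for $\Xi$ to have a positive limit. Indeed,
here ${\cal Q}(\zeta)=\frac{\zeta^2}8\int_0^\infty e^{-2\zeta h}N_1(h)\,dh$. If
this converges, then $h^{-2}\int_0^hN_1$ converges by Karamata's Tauberian
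theorem. By the triangle inequality, $N_1(h)\le\frac4h\int_0^hN_1=O(h)$ and
$|\sqrt{N_1(h')}-\sqrt{N_1(h)}|\le\sqrt{N_1(|h'-h|)}$. Averaging over
$h'\in(h,(1+\eta)h)$ and letting $\eta\to0$, we see that $N_1(h)/h$ converges.
For $\ell\ge2$ we make no such claim; there the criterion is the convergence of
(3.1).

\section{Slepian process and other examples}

{\bf Example 1}. The generalized Slepian process $S^{(c)}$, $c>\frac12$, has
covariance $c-|x-x'|$. By \cite[(2.1)]{N}, it corresponds to $\ell=1$,
$p=\frac12$, $p_0=0$ and
$$y_1(0)+y_1(1)=0,\qquad2(2c-1)y_1(0)-y_0(0)-y_0(1)=0.$$
Thus $\varkappa=2$, $|\Delta(0)|=4$ and
$|\theta|=\sqrt2\,(2c-1)(\psi(0)\psi(1))^{1/4}$. Let $\ln\psi$ have bounded
variation and $\int_0^1\sqrt\psi=1$. For $\ell=1$ we have
$\Phi(\chi)=\ln\cosh\chi_1$, so (3.8) gives
$${\bf P}\{\|S^{(c)}\|_\psi\le\ep\}\sim
\frac{4\sqrt2\,\ep^2\exp(-\frac14\ep^{-2})}
{\sqrt{\pi(2c-1)}\,(\psi(0)\psi(1))^{1/8}}
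\prod_{0<x<1}\cosh^{-1/2}\Big(\frac14\ln\frac{\psi(x+0)}{\psi(x-0)}\Big).$$
For $\psi\equiv1$ this is \cite[(2.3)]{N}.\medskip

{\bf Example 2}. Let $\psi\equiv1$, and let the order and the boundary
conditions be arbitrary. If $\ln p$ is H\"older continuous with exponent
greater than $\frac12$, then $\Xi\to1$ by Corollary 2.1. The exponent $\frac12$
does not suffice. The lacunary series
$$\ln p(x)=\sum_{j\ge1}\nu_j^{-1/2}\cos(2\pi\nu_jx),\qquad\nu_j=2^{j^2},$$
is H\"older continuous with exponent $\frac12$. By Parseval's identity,
$\Omega(h)\asymp\sum_j\nu_j^{-1}\min(1,\nu_j^2h^2)$. So $\Omega(h)/h$ is
bounded, stays away from zero along $h=1/\nu_j$, and tends to zero along
$h=(\nu_j\nu_{j+1})^{-1/2}$. By Theorem 2.2,
$$0<\liminf\Xi<\limsup\Xi=1,$$
and (0.1) fails for every constant $\cal C$.\medskip

{\bf Example 3}. Let $\psi\equiv1$ and
$\ln p(x)=\sum_{j\ge1}2^{-\alpha j}\cos(2\pi2^jx)$ with $0<\alpha<\frac12$.
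Then $\Omega(h)\asymp h^{2\alpha}$, and the asymptotics acquires a second
exponential factor:
$$-\ln\Xi(\ep)\asymp\ep^{-\frac{2(1-2\alpha)}{2\ell-1}}.$$

{\bf Example 4}. Let $p=\psi=e^w$, where $w$ is a fixed continuous function
with quadratic variation $1$, for instance a typical Brownian path. Then $t=x$,
$[F_j]=0$ for even $j$, and $[F_j]=4$ for odd $j$. By (3.8), $\lim\Xi$ exists
and is less than one, although the coefficients are continuous. For $\ell=1$ it
equals $e^{-1/16}$.

\end{document}
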